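# The sharp regularity for Schrödinger convergence along restricted directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Theta\subset\mathbb R$ be a compact set of directions with upper Minkowski dimension $\beta$. Cho–Lee–Vargas and Shiraki proved that Schrödinger solutions with $H^s$ data converge almost everywhere along these directions when $s>(1+\beta)/4$. This exponent has been conjectured to be sharp. We show that the true threshold, for every $\Theta$, is $\max\{1/4,\beta/2\}$. We also determine the sharp exponents in the local $L^q$ maximal estimates and the dimension of the divergence sets. In $\mathbb R^n$ the threshold is $\beta/2$ whenever $\beta\ge n/2$. For sets with equal Hausdorff and Minkowski dimensions, we identify it with the critical exponent of the fractal Schrödinger maximal estimate.

## 1. Introduction

### Setting

Let $\Theta\subset\mathbb R^n$ be nonempty and compact. Write $\Theta_\delta$ for its closed $\delta$-neighbourhood and $\beta$ for its upper Minkowski dimension. Thus $\beta$ is the infimum of the $b$ for which $|\Theta_\delta|\lesssim\delta^{n-b}$. Throughout, $0<\delta\le1$ and $s\ge0$. We write $B_R$ for the closed ball of radius $R$ about $0$, and put $B=B_1$ and $L=1+\max_{\theta\in\Theta}|\theta|$.

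For a real phase $\Phi$, let
$$S_tf(y)=(2\pi)^{-n}\int e^{i(y\cdot\xi+t\Phi(\xi))}\hat f(\xi)\,d\xi .$$
We call $\Phi$ *admissible* in either of the following cases.

- **(I)** $n=1$, $\Phi\in C^2(\mathbb R)$, and for some $c>0$ we have $|\xi\Phi''(\xi)|\ge c\max\{1,|\Phi'(\xi)|\}$ when $|\xi|\ge1$. This is the class of [Sh].
- **(II)** $n\ge1$ and $\Phi(\xi)=|\xi|^a$ with $a>1$.

Fix a smooth, radial, radially nonincreasing $\chi$ that equals $1$ on $B_1$ and is supported in $B_2$. For $N=1,2,4,\dots$, define $S_t^N$ by inserting $\chi(\xi/N)$ in the integral above, and set
$$M_\Theta f(x)=\sup_N\ \sup_{|t|\le1,\ \theta\in\Theta}|S_t^Nf(x+t\theta)|.$$
We study the estimate
$$\|M_\Theta f\|_{L^q(B)}\lesssim\|f\|_{H^s}.\tag{1}$$

Put $u(y,t)=\lim_NS_t^Nf(y)$ wherever the limit exists. For each $t$, this agrees with $S_tf$ almost everywhere. Call $x$ a *point of convergence* if $u(x+t\theta,t)$ exists for all small $|t|$ and all $\theta\in\Theta$, and tends to $u(x,0)$ uniformly in $\theta$ as $t\to0$. The remaining points form the *divergence set* $D_\Theta(f)$.

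We say that *convergence holds in $H^s$* if $|D_\Theta(f)|=0$ for all $f\in H^s$. Let $\sigma(\Theta)$ be the infimum of such $s$.

### Previous results

For $n=1$, $\Phi=\xi^2$ and $\Theta=\{0\}$, convergence holds exactly when $s\ge1/4$ [C, DK]. For a ball of directions, $s>n/2$ is necessary [SS]. Between these extremes the best known results are as follows.

- **One dimension.** Cho, Lee and Vargas [CLV] proved $\sigma(\Theta)\le(1+\beta)/4$ for $\Phi=\xi^2$. Shiraki [Sh] proved (1) for admissible phases, $q\le4$ and $s>(1+\beta)/4$.
- **Sharpness.** Cho and Shiraki [CS1] showed that $s\ge n/2-(n-\beta)/q$ is necessary in (1) for certain Cantor sets. Thus Shiraki's exponent is sharp at $q=4$. Sharpness for convergence is listed as open in [CS2], and [Mi, Remark 4] records the conjecture that $(1+\beta)/4$ is sharp.
- **Divergence sets.** For $n=1$ and $(1+\beta)/4<s<1/2$, [CS1] gives $\dim_HD_\Theta(f)\le\max\{\beta/(4s-1),\,1-2s+\beta\}$.
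- **Higher dimensions.** For $\Phi=|\xi|^2$, the bound $\sigma(\Theta)\le\frac{n(1+\beta)}{2(n+1)}$ is due to Li, Wang and Yan [LWY] for $n=2$. Minguillón [Mi] proved it for all $n$ and $\beta\le n-1$ using [DZ], and obtained a weaker bound for larger $\beta$.
- **Concave phases.** For $n=1$ and $\Phi=|\xi|^a$ with $0<a<1$, [CS2] gives $\sigma(\Theta)\le\frac12-\frac a4(1-\beta)$.

### New results

**Theorem 1.** *Let $n=1$, let $\Phi$ be admissible, and let $1\le q<\infty$. Then (1) holds if*
$$s\ge\frac14\qquad\text{and}\qquad s>s_q:=\max\Big\{\frac\beta2,\ \frac12-\frac{1-\beta}q\Big\}.$$
*In particular, convergence holds in $H^s$ if $s\ge1/4$ and $s>\beta/2$.*

*For $\Phi=|\xi|^a$, $a>1$, and every $\Theta$, the estimate (1) fails if $s<\max\{1/4,s_q\}$, and*
$$\sigma(\Theta)=\max\{1/4,\ \beta/2\}.$$
*For $s<\sigma(\Theta)$, some $f\in H^s$ has a divergence set of full measure.*

This improves [Sh] for all $0<\beta<1$ and $q<4$, and disproves the conjectured sharpness of $(1+\beta)/4$. When $\beta<1/2$, even Carleson's endpoint $s=1/4$ is retained.

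The next theorem covers all dimensions and includes endpoint information.

**Theorem 2.** *Let $\Phi$ be admissible and $n/4\le s<n/2$.*

*(a) For $2<q<\infty$, (1) holds if and only if $|\Theta_\delta|\lesssim\delta^{q(n/2-s)}$.*

*(b) If $\int_0^1\delta^{2s-n}|\Theta_\delta|\,\frac{d\delta}\delta<\infty$, then (1) holds for $q\le2$, and convergence holds in $H^s$.*

*(c) If $\sup_\delta\delta^{2s-n}|\Theta_\delta|=\infty$, then some $f\in H^s$ has a divergence set of full measure.*

*Part (c) and the necessity in (a) hold for all $s\ge0$.*

The case $s>n/2$ is trivial by Cauchy–Schwarz. Hence
$$\beta/2\le\sigma(\Theta)\le\max\{n/4,\beta/2\},$$
and $\sigma(\Theta)=\beta/2$ whenever $\beta\ge n/2$. The upper bound is strictly smaller than those of [LWY, Mi] for all $(n-1)/2<\beta<n$.

For $0<\alpha\le n$, let $\mathcal C_\alpha(\delta)$ be the Hausdorff content of $\Theta_\delta$. This is the infimum of $\sum r_i^\alpha$ over covers of $\Theta_\delta$ by balls of radii $r_i$. Note that $\mathcal C_n(\delta)\sim|\Theta_\delta|$. Define
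$$d_\Theta(s)=\inf\{\alpha\in(0,n]:\ \mathcal C_\alpha(\delta)\lesssim\delta^{n-2s}\},\qquad\inf\emptyset:=n.$$

**Theorem 3.** *Let $\Phi$ be admissible and $n/4\le s<n/2$. For every $\Theta$,*
$$\sup_{f\in H^s}\dim_HD_\Theta(f)=d_\Theta(s).$$
*Moreover,*
$$\min\{n,\ n-2s+\dim_H\Theta\}\le d_\Theta(s)\le\min\{n,\ n-2s+\beta\}.$$

For $0\le\alpha\le n$, let $\mathcal M^\alpha$ be the set of Borel measures supported in some unit ball with $\mu(B(x,r))\le r^\alpha$ for all $x$ and $r$. For $\Phi=|\xi|^2$, let $s_n(\alpha)$ be the infimum of the $s$ for which
$$\|M_{\{0\}}f\|_{L^2(\mu)}\lesssim\|f\|_{H^s}\quad\text{uniformly in }\mu\in\mathcal M^\alpha .$$

**Theorem 4.** *For $\Phi=|\xi|^2$ and every $\Theta\subset\mathbb R^n$,*
$$s_n(n-\dim_H\Theta)\le\sigma(\Theta)\le s_n(n-\beta).$$
*In particular, $\sigma(\Theta)=s_n(n-\beta)$ if $\dim_H\Theta=\beta$.*

The counterexamples of [LR, LP] give $s_n(n-b)\ge\frac{n+(n-1)b}{2(n+1)}$ for $0\le b<n/2$. So for $n\ge2$, in contrast with Theorem 1, every set of directions of positive Hausdorff dimension raises the threshold above $\frac n{2(n+1)}$.

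**Theorem 5.** *Let $n=1$ and $\Phi=|\xi|^a$ with $0<a<1$. Then*
$$\sigma(\Theta)\le\frac12-\frac a2\min\Big\{\frac12,\,1-\beta\Big\},$$
*with equality if $0\notin\Theta$.*

This improves [CS2] for all $0<\beta<1$.

We do not decide convergence in the borderline case where the supremum in Theorem 2(c) is finite but the integral in 2(b) diverges. Nor do we compute $\sigma(\Theta)$ for $n\ge2$ and $0<\beta<n/2$. By Theorem 4, that would require solving the open problem of determining $s_n$.

### Method

The arguments of [CLV, Sh] split $\Theta$ into short intervals and add the resulting estimates. We instead linearize in $t$ and $\theta$ together, and push Lebesgue measure forward to space-time. The image measure has dimension essentially $n-\beta$, so the kernel method of [C, BBCR] applies. A related count, at a fixed time and frequency, appears in [Mi].

## 2. Sufficient conditions

We use two standard oscillatory integral estimates [St2, Ch. VIII].

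The first is van der Corput's lemma. Let $\phi$ be $C^2$ on an interval $J$, and put $V=\sup_J|w|+\int_J|w'|$. Then $|\int_Je^{i\phi}w|\lesssim V/\rho$ if $\phi'$ is monotone and $|\phi'|\ge\rho$. Also $|\int_Je^{i\phi}w|\lesssim V/\sqrt\rho$ if $|\phi''|\ge\rho$.

The second is stationary phase. Let $a>0$, $a\ne1$, and let $b$ range over a bounded family of smooth functions supported in $\{1/2\le|\xi|\le2\}$. Then
$$\Big|\int e^{i(y\cdot\xi+t|\xi|^a)}b(\xi/\lambda)\,d\xi\Big|\lesssim\lambda^n(1+\lambda|y|+\lambda^a|t|)^{-m}\tag{2}$$
with $m=n/2$. Unless $C^{-1}|y|\le\lambda^{a-1}|t|\le C|y|$, where $C=C(a)$, the bound (2) holds for every $m$.

**Lemma 6.** *Let $\Phi$ be admissible and $n/4\le s<n/2$. For $z=(y,t)$ with $0<|z|\le R$, uniformly in $N$ and $N'$,*
$$\Big|\int e^{i(y\cdot\xi+t\Phi(\xi))}\frac{\chi(\xi/N)\chi(\xi/N')}{(1+|\xi|^2)^s}\,d\xi\Big|\lesssim_R|z|^{2s-n}.$$

*Proof.* Put $r=|y|+|t|$.

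*Case (I).* By reflection, it suffices to treat $\xi>0$. There the amplitude is nonincreasing and at most $\xi^{-2s}$. Changing the signs of $t$ and $\Phi$ if necessary, assume $\Phi''>0$ on $[1,\infty)$.

Since $\Phi''\ge c/\xi$, we have $\Phi'\to\infty$. Choose $\xi_0\ge1$ with $\Phi'\ge1$ on $[\xi_0,\infty)$. On this half-line $\xi^{-c}\Phi'(\xi)$ is nondecreasing.

Let $\xi_1=\max\{\xi_0,1/r\}$, so $\xi_1\sim_R1/r$. The interval $[0,\xi_1]$ contributes $O(r^{2s-1})$. Put $\phi=y\xi+t\Phi$ and
$$J=\{\xi\ge\xi_1:\ |y|/2\le|t|\Phi'(\xi)\le2|y|\}.$$
If $J$ is nonempty, it is an interval $[A,A']$ with $A'\le4^{1/c}A$. On $J$ we have $|t|\Phi'\ge r/3$, and hence $|\phi''|\gtrsim r/A$. So $J$ contributes
$$O(A^{1/2-2s}r^{-1/2})=O(r^{2s-1}),$$
because $A\ge1/r$ and $s\ge1/4$.

The rest of $[\xi_1,\infty)$ consists of at most two intervals. On each, $\phi'$ is monotone and $|\phi'|\ge\frac12\max\{|y|,|t|\Phi'\}\ge r/4$. They contribute $O(r^{-1}\xi_1^{-2s})=O(r^{2s-1})$.

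*Case (II).* Decompose dyadically. Frequencies $|\xi|\lesssim1$ contribute $O(1)$. For $\lambda\ge1$ we have $\lambda|y|+\lambda^a|t|\ge\lambda r$.

Only $O(1)$ dyadic $\lambda$ satisfy $C^{-1}|y|\le\lambda^{a-1}|t|\le C|y|$. By (2), each contributes at most a constant times
$$\lambda^{n-2s}(1+\lambda r)^{-n/2}\le r^{2s-n},$$
since $0<n-2s\le n/2$. The other frequencies contribute at most a constant times $\sum_\lambda\lambda^{n-2s}(1+\lambda r)^{-n}\lesssim r^{2s-n}$. ∎

Given Borel functions $t(x)\in[-1,1]$ and $\theta(x)\in\Theta$, write
$$z(x)=\big(x+t(x)\theta(x),\ t(x)\big).$$

**Lemma 7.** *Let $0<\alpha\le n$.*

*(a) $\Theta$ has a cover by balls of radii $r_i\ge\delta$ with $\sum r_i^\alpha\lesssim\mathcal C_\alpha(\delta)$.*

*(b) For $\mu\in\mathcal M^\alpha$ and $z_0\in\mathbb R^{n+1}$, uniformly in the functions $t(\cdot)$ and $\theta(\cdot)$,*
$$\mu\{x:|z(x)-z_0|\le\delta\}\lesssim\mathcal C_\alpha(\delta).$$

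*Proof.* (a) Cover $\Theta_\delta$ by balls of radii $\rho_j$ with $\sum\rho_j^\alpha\le2\mathcal C_\alpha(\delta)$. Call a ball large if $\rho_j\ge\delta$. The doubles of the large balls cover every $\theta\in\Theta$ for which $B(\theta,\delta)$ meets a large ball.

Among the remaining $\theta$, choose a maximal disjoint family of balls $B(\theta,\delta)$, say $m$ of them. These are covered by the small balls, so
$$m\delta^n\le\sum_{\rho_j<\delta}\rho_j^n\le\delta^{n-\alpha}\sum\rho_j^\alpha .$$
Their doubles cover the rest of $\Theta$.

(b) Take the cover from (a). Suppose that $z(x)$ and $z(x')$ lie within $\delta$ of $z_0$, and that $\theta(x)$ and $\theta(x')$ lie in the $i$-th ball. Then
$$|x-x'|\le2\delta+|t(x)\theta(x)-t(x')\theta(x')|\le2L\delta+2r_i\lesssim r_i.$$
So the set in question is covered by sets of diameters $O(r_i)$. Its measure is therefore $O(\sum r_i^\alpha)$. ∎

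**Proposition 8.** *Let $\Phi$ be admissible, $n/4\le s<n/2$, $0<\alpha\le n$ and $\mu\in\mathcal M^\alpha$. Then $\|M_\Theta f\|_{L^q(\mu)}\lesssim\|f\|_{H^s}$ in each of the following cases:*

- *$q=2$ and $\int_0^1\delta^{2s-n}\mathcal C_\alpha(\delta)\frac{d\delta}\delta<\infty$;*
- *$2<q<\infty$ and $\mathcal C_\alpha(\delta)\lesssim\delta^{q(n/2-s)}$.*

*Proof.* By continuity and monotone convergence, we may restrict the supremum to a finite set of triples $(N,t,\theta)$, provided our bounds do not depend on that set. Choose a maximizing triple measurably in $x$. It suffices to bound the operator
$$TF(x)=\int e^{iz(x)\cdot(\xi,\Phi(\xi))}\chi(\xi/N(x))(1+|\xi|^2)^{-s/2}F(\xi)\,d\xi$$
from $L^2$ to $L^q(\mu)$. Equivalently, we must bound $TT^*$ from $L^{q'}(\mu)$ to $L^q(\mu)$. By Lemma 6, its kernel is dominated by a constant times the symmetric kernel
$$k(x,x')=|z(x)-z(x')|^{2s-n}.$$

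In the first case, Lemma 7(b) gives
$$\sup_x\int k(x,x')\,d\mu(x')\lesssim1+\int_0^1\delta^{2s-n}\mathcal C_\alpha(\delta)\frac{d\delta}\delta,$$
and Schur's test applies.

In the second case, Lemma 7(b) gives $\mu\{x':k(x,x')>h\}\lesssim h^{-q/2}$ for $h\ge1$. For $h<1$ this is trivial. A kernel that lies uniformly in weak $L^{q/2}$ in each variable, with $q>2$, maps $L^{q'}$ to $L^q$. This is the weak Young inequality [F, Theorem 6.36]. ∎

**From maximal estimates to convergence.** Consider the Borel function
$$\Omega f(x)=\limsup_{N,N'\to\infty}\ \sup_{|t|\le1,\ \theta\in\Theta}|(S_t^N-S_t^{N'})f(x+t\theta)|.$$
If $\Omega f(x)=0$, then $u(x+t\theta,t)$ is a uniform limit of continuous functions on $[-1,1]\times\Theta$. Thus $D_\Theta(f)\subset\{\Omega f>0\}$.

Let $\mathcal D$ be the space of $L^2$ functions with compactly supported Fourier transform. It is dense in $H^s$, and $\Omega f\le2M_\Theta(f-g)$ for every $g\in\mathcal D$. Therefore
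$$\text{if $M_\Theta:H^s\to L^1(\mu)$ is bounded, then }\mu\{\Omega f>0\}=0\text{ for all }f\in H^s.\tag{3}$$
By translation invariance, (1) implies convergence in $H^s$.

Taking $\alpha=n$ in Proposition 8 now proves Theorem 2(b) and the sufficiency in Theorem 2(a).

It also proves the positive part of Theorem 1. If $\beta<1$, we may lower $s$ so that $s<1/2$ while keeping the hypotheses, and then use $|\Theta_\delta|\lesssim_\varepsilon\delta^{1-\beta-\varepsilon}$. If $\beta=1$, then $s>1/2$ and the claim is trivial.

## 3. Necessary conditions

We first prove a form of Stein's maximal principle [St1] suited to this problem. Fix a countable dense set $\Theta'\subset\Theta$, and let
$$m_\tau f(x)=\sup\{|S_tf(x+t\theta)|:\ t\in\mathbb Q\cap(0,\tau),\ \theta\in\Theta'\}.$$
For $f\in L^2$ this is defined almost everywhere, independently of representatives. For $f\in\mathcal D$ it equals the supremum over all $t\in(0,\tau)$ and $\theta\in\Theta$.

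**Lemma 9.** *Let $\Phi$ be real and continuous. At least one of the following holds.*

*(i) Some $f\in H^s$ satisfies $m_\tau f=\infty$ almost everywhere for every $\tau>0$. In particular, $D_\Theta(f)$ has full measure.*

*(ii) There is $\tau_0\in(0,1]$ such that, for every $R$,*
$$h^2\,|\{x\in B_R:m_{\tau_0}g(x)>h\}|\lesssim_R\|g\|_{H^s}^2\qquad(g\in\mathcal D,\ h>0).\tag{4}$$

*Proof.* Suppose (ii) fails. By translation invariance, (4) then fails with $R=1$ for every $\tau_0$. Put
$$\mathcal U_k=\{f\in H^s:\ |\{x\in B_k:m_{1/k}f(x)\le k\}|<2^{-k}\}.$$

The set $\mathcal U_k$ is open. Indeed, if $f\in\mathcal U_k$, the defining inequality already holds with a maximum over finitely many $(t,\theta)$, and with the level $k$ replaced by a slightly larger one. Chebyshev's inequality then handles small $L^2$ perturbations.

To prove density, fix $f_0\in\mathcal D$ and $\varepsilon>0$. The failure of (4) gives $g\in\mathcal D$ such that $E=B\cap\{m_{1/k}g>1\}$ satisfies $\|g\|_{H^s}^2<\varepsilon|E|$. Let $A$ be large and $\ell=\lceil A/|E|\rceil$. Set
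$$G=A\sum_{i=1}^\ell\gamma_i\,g(\cdot-y_i),$$
where the $y_i$ are uniform in $B_{k+1}$, the $\gamma_i$ are standard complex Gaussians, and all are independent. Then
$$\mathbb E\|G\|_{H^s}^2\le A^2(A+|B|)\varepsilon .$$

A point $x\in B_k$ lies outside $\bigcup(E+y_i)$ with probability at most $e^{-A/|B_{k+1}|}$. Condition on the $y_i$, and suppose $x$ lies in this union. For some pair $(t,\theta)$ occurring in $m_{1/k}$, the variable $S_t(f_0+G)(x+t\theta)$ is then a complex Gaussian of variance at least $A^2$. Its modulus is at most $k$ with probability at most $k^2/A^2$.

Choose $A$, depending only on $k$ and $n$, so that
$$|B_k|\big(e^{-A/|B_{k+1}|}+k^2/A^2\big)<2^{-k-2}.$$
By Markov's inequality, some realization has both $f_0+G\in\mathcal U_k$ and $\|G\|^2_{H^s}\lesssim_k\varepsilon$. So $\mathcal U_k$ is dense.

Baire's theorem gives $f\in\bigcap_k\mathcal U_k$. By Borel–Cantelli, almost every $x$ satisfies $m_{1/k}f(x)>k$ for all large $k$. This is (i). ∎

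**Focusing data.** Fix a Schwartz function $\eta\ge0$ with $\eta\ge1$ on $B_{2\sqrt n}$ and $\operatorname{supp}\hat\eta\subset B_{1/2}$. For $\lambda=1/\delta$ and a finite set $P\subset\delta\mathbb Z^n$, put
$$G_P(y)=e^{i\lambda y_1}\sum_{p\in P}\eta(\lambda(y-p)).$$
Its Fourier transform is supported in $B(\lambda e_1,\lambda/2)$. Also $\|G_P\|_\infty\lesssim1$ and $\|G_P\|_1\lesssim\#P\,\delta^n$. Hence
$$|G_P|\ge1\ \text{ on }P+B_{2\sqrt n\,\delta},\qquad\|G_P\|_{H^s}^2\lesssim\#P\,\delta^{n-2s}.\tag{5}$$

*End of the proof of Theorem 2.* Let $g=S_{-\tau}G_{\{0\}}$ with $0<\tau\le1$. For each $x\in-\tau\Theta_\delta$, some $\theta\in\Theta$ satisfies $|S_\tau g(x+\tau\theta)|\ge1$.

With $\tau=1/L$, the estimate (1) therefore implies $|\Theta_\delta|^{1/q}\lesssim\delta^{n/2-s}$. This is the necessity in (a).

With $\tau=\tau_0/2$, the estimate (4) implies $|\Theta_\delta|\lesssim\delta^{n-2s}$. So (c) follows from Lemma 9. ∎

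*End of the proof of Theorem 1.* By Theorem 2, Lemma 9 and (3), it remains to show that (4) forces $s\ge1/4$. We use a travelling wave packet, as in [DK].

Let $\Phi=|\xi|^a$, $v=a\lambda^{a-1}$, and $\hat g=\kappa^{-1}1_{[\lambda,\lambda+\kappa]}$ with $1\le\kappa\le\lambda$. Taylor expansion of $\Phi$ at $\lambda$ gives, for a small $c_a>0$,
$$|S_tg(-tv)|\gtrsim1\quad\text{for }0<t<c_a\lambda^{2-a}\kappa^{-2},\qquad\|g\|_{H^s}^2\sim\lambda^{2s}/\kappa.\tag{6}$$
For $a>1$, take $\kappa=\lambda^{1/2}$ and fix $\theta_0\in\Theta$. For large $\lambda$, the times in (6) are less than $\tau_0$, and the points $x=-t(v+\theta_0)$ fill an interval of length $\sim1$ with an endpoint at $0$. So (4) gives $1\lesssim\lambda^{2s-1/2}$, and $s\ge1/4$. ∎

## 4. Proof of Theorem 3

Write $I_\alpha(\nu)=\iint|x-y|^{-\alpha}d\nu(x)\,d\nu(y)$. We use Frostman's lemma, the energy criterion for Hausdorff dimension, and the identity
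$$I_\alpha(\nu)=c_{n,\alpha}\int|\hat\nu(\xi)|^2|\xi|^{\alpha-n}d\xi\qquad(0<\alpha<n);\tag{7}$$
see [Ma, Chs. 8 and 12].

**The bounds on $d_\Theta(s)$.** Covering by $\delta$-balls gives $\mathcal C_\alpha(\delta)\lesssim_\varepsilon\delta^{\alpha-\beta-\varepsilon}$. Hence $d_\Theta(s)\le\min\{n,n-2s+\beta\}$.

Conversely, suppose $\mathcal C_\alpha(\delta)\lesssim\delta^{n-2s}$. The covers of Lemma 7(a) show that $\alpha\ge n-2s$. They also satisfy $\sum r_i^{\alpha-n+2s}\lesssim1$, and $\sup_ir_i\to0$ as $\delta\to0$. Thus $\dim_H\Theta\le\alpha-n+2s$.

**The upper bound for $\dim_HD_\Theta(f)$.** Let $d_\Theta(s)<\alpha\le n$. There is $\alpha_0<\alpha$ with $\mathcal C_{\alpha_0}(\delta)\lesssim\delta^{n-2s}$. Since $\mathcal C_\alpha\le\mathcal C_{\alpha_0}^{\alpha/\alpha_0}$, the integral in Proposition 8 converges.

By (3), the Borel set $\{\Omega f>0\}$ is null for every $\mu\in\mathcal M^\alpha$. By Frostman's lemma it has dimension at most $\alpha$, and it contains $D_\Theta(f)$.

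**The lower bound.** As in [SS], we superpose waves that focus at times tending to zero. Fix $0<\alpha<\alpha'<d_\Theta(s)$. Then
$$\limsup_{\delta\to0}\delta^{2s-n}\mathcal C_{\alpha'}(\delta)=\infty.\tag{8}$$

Let $\tau_0=1$, let $U_0$ be the open unit ball, and let $\nu_0$ be normalized Lebesgue measure on $B_{1/2}$. We construct times $0<\tau_k\le\tau_{k-1}/2$, open sets $U_k$ with $\overline{U_k}\subset U_{k-1}$, probability measures $\nu_k$ compactly supported in $U_k$, and functions $g_k\in\mathcal D$, with the following properties.

1. $I_\alpha(\nu_k)\le I_\alpha(\nu_{k-1})+2^{-k}$.
2. $\|g_k\|_{H^s}\le2^{-k}$.
3. $|S_t^Ng_k(y)|\le2^{-k}$ for all $N$, all $|y|\le k+L$ and all $\tau_{k-1}\le t\le1$.
4. For each $x\in U_k$, some $\theta\in\Theta$ satisfies
$$|S_{\tau_k}g_k(x+\tau_k\theta)|\ge A_k:=k+1+\sum_{j<k}\|\hat g_j\|_1 .$$

At step $k$, choose $\tau=\tau_k\le\tau_{k-1}/2$ so small that $\operatorname{supp}\nu_{k-1}+B_{L\tau}\subset U_{k-1}$. Put $\ell=\lfloor\varepsilon\delta^{2s-n}\rfloor$. By (5), we can fix $\varepsilon\in(0,1)$, independently of $\delta$, so that $A_k\|G_P\|_{H^s}\le2^{-k}$ whenever $\#P\le\ell$.

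Frostman's lemma gives a measure on $\Theta_\delta$ of mass $\gtrsim\mathcal C_{\alpha'}(\delta)$ that assigns at most $r^{\alpha'}$ to each ball of radius $r$. Normalizing and dilating it, we obtain a probability measure $\rho$ on $-\tau\Theta_\delta$ with
$$I_\alpha(\rho)\le C_\tau/\mathcal C_{\alpha'}(\delta).$$

Choose $p_1,\dots,p_\ell$ independently with law $\nu_{k-1}$, and let $\nu_k$ be the average of the translates of $\rho$ by the $p_i$. Separating the diagonal terms, and using (7) and $|\hat\rho|\le1$, we get
$$\mathbb E\,I_\alpha(\nu_k)\le I_\alpha(\nu_{k-1}*\rho)+\frac{I_\alpha(\rho)}\ell\le I_\alpha(\nu_{k-1})+\frac{C_\tau}{\ell\,\mathcal C_{\alpha'}(\delta)}.$$
By (8), there are arbitrarily small $\delta$ for which some choice of $p_i\in\operatorname{supp}\nu_{k-1}$ gives property 1.

Let $P$ consist of a nearest point of $\delta\mathbb Z^n$ to each $p_i$, and put $g_k=A_kS_{-\tau}G_P$. Property 2 holds by the choice of $\varepsilon$.

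If $x$ is within $\delta/2$ of $\operatorname{supp}\nu_k$, then $x+\tau\theta\in P+B_{2\sqrt n\,\delta}$ for some $\theta\in\Theta$. Also $\operatorname{supp}\nu_k\subset U_{k-1}$. So a sufficiently small neighbourhood $U_k$ of $\operatorname{supp}\nu_k$ satisfies both $\overline{U_k}\subset U_{k-1}$ and property 4.

For property 3, note that $\#P\le\lambda^n$, where $\lambda=1/\delta$. Hence
$$|S_t^Ng_k(y)|\le A_k\max_{p\in P}\Big|\int e^{i((y-p)\cdot\xi+(t-\tau)\Phi(\xi))}\hat\eta(\xi/\lambda-e_1)\chi(\xi/N)\,d\xi\Big|.$$
Here $t-\tau\ge\tau$ and $|y-p|\lesssim_k1$. The integral vanishes unless $N\ge\lambda/4$, so the rescaled amplitudes form a bounded family. The integral therefore tends to $0$ uniformly as $\lambda\to\infty$. In case (I) this follows from van der Corput's lemma, since $\Phi'$ is monotone on $[1,\infty)$ and $|\Phi'|\to\infty$. In case (II) it follows from (2) with $m$ large. Taking $\delta$ small enough completes the step.

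Let $f=\sum g_k\in H^s$. By property 3 and dominated convergence, $u(y,t)=\sum_kS_tg_k(y)$ for all $y$ and $0<t\le1$. Let $K=\bigcap U_k=\bigcap\overline{U_k}$. For $x\in K$, properties 3 and 4 give
$$\sup_{\theta\in\Theta}|u(x+\tau_k\theta,\tau_k)|\ge k\quad\text{for every }k.$$
Thus $K\subset D_\Theta(f)$.

Any weak limit point of $(\nu_k)$ is a probability measure on $K$. It has finite $\alpha$-energy, by property 1 and lower semicontinuity. Hence $\dim_HD_\Theta(f)\ge\alpha$. Letting $\alpha\uparrow d_\Theta(s)$ finishes the proof. ∎

## 5. Proof of Theorem 4

Let $\Phi=|\xi|^2$, and let $\lambda\ge2$ be dyadic. Let $P_\lambda$ be the Fourier multiplier with symbol $\chi(\xi/\lambda)-\chi(2\xi/\lambda)$. Let $\mathcal D_\lambda$ be the set of $g$ with $\|g\|_2\le1$ and $\operatorname{supp}\hat g\subset\{\lambda/2\le|\xi|\le2\lambda\}$. Define
$$g^*=\sup_{|t|\le1/\lambda}|S_tg|,\qquad A_\alpha(\lambda)=1+\sup_{g\in\mathcal D_\lambda,\ \mu\in\mathcal M^\alpha}\|g^*\|_{L^2(\mu)},$$
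and put $e(\alpha)=\limsup_{\lambda\to\infty}\log A_\alpha(\lambda)/\log\lambda$.

**Step 1: scales below $1/\lambda$.** Put $\omega(v)=\lambda^n(1+\lambda|v|)^{-n-1}$. If $\operatorname{supp}\hat F\subset B_{2\lambda}$, a reproducing formula and Cauchy–Schwarz give
$$|F(y)|^2\lesssim\int|F(y+w+v)|^2\omega(v)\,dv\qquad(|w|\le L/\lambda).\tag{9}$$
In particular, $(g^*)^2\lesssim(g^*)^2*\omega$.

Suppose $\nu$ is supported in a ball of radius $L$, and $\nu(B(y,r))\le Kr^\alpha$ for all $y$ and all $r\ge1/\lambda$. We claim that
$$\|g^*\|_{L^2(\nu)}\lesssim K^{1/2}A_\alpha(\lambda)\qquad(g\in\mathcal D_\lambda).\tag{10}$$
Let $Q_j=\lambda^{-1}(j+[0,1]^n)$. Then $\omega\lesssim\sum_{j\in\mathbb Z^n}(1+|j|)^{-n-1}\lambda^n1_{Q_j}$. Each measure $\nu*\lambda^n1_{Q_j}$ inherits the bound for $r\ge1/\lambda$ and has density $O(K\lambda^{n-\alpha})$. It therefore gives mass $O(Kr^\alpha)$ to balls of every radius $r$. It is supported in $O(1)$ unit balls. Summing in $j$ proves (10).

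For $\alpha'<\alpha$, (10) gives
$$A_\alpha(\lambda)\le A_{\alpha'}(\lambda)\lesssim\lambda^{(\alpha-\alpha')/2}A_\alpha(\lambda).$$
So $e$ is continuous.

**Step 2: the upper bound.** We use Lee's time localization [L] in its $TT^*$ form. Let $\mu$ be a measure on $B$ of mass $O(1)$. Consider a linearization
$$TF(x)=S_{t(x)}P_\lambda F(x+t(x)\theta(x)),\qquad T:L^2\to L^2(\mu).$$
Partition $[-1,1]$ into intervals $J$ of length $1/\lambda$ with centres $t_J$, and put $T_J=1_{\{t(x)\in J\}}T$.

By (2) with $m=n$, the kernel of $TT^*$ is $O(1)$ where $|t(x)-t(x')|\ge C'/\lambda$, for a large constant $C'$. The remaining blocks $T_JT_{J'}^*$ lie in $O(1)$ block diagonals. Hence
$$\|T\|^2\lesssim1+\max_J\|T_J\|^2 .$$
Moreover,
$$|T_JF(x)|\le(S_{t_J}P_\lambda F)^*(x+t(x)\theta(x)).$$

First take $\Theta=\{0\}$ and $\mu\in\mathcal M^\alpha$. Then $\|T\|\lesssim A_\alpha(\lambda)$, and summing over $\lambda$ gives $s_n(\alpha)\le e(\alpha)$. The reverse inequality is immediate from the definitions, so $s_n=e$.

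Now take a general $\Theta$, and let $\mu$ be Lebesgue measure on $B$. Let $\nu$ be the image of $\mu|_{\{t(x)\in J\}}$ under $x\mapsto x+t(x)\theta(x)$. For $1/\lambda\le r\le1/2$, Lemma 7(b) gives
$$\nu(B(y,r))\le\mu\{x:|z(x)-(y,t_J)|\le2r\}\lesssim|\Theta_{2r}|\lesssim_\varepsilon\lambda^\varepsilon r^{n-\beta}.$$
For larger $r$ the final bound is trivial. By (10), $\|T\|\lesssim_\varepsilon\lambda^\varepsilon A_{n-\beta}(\lambda)$. Summing over $\lambda$ proves (1) for $q=2$ and $s>s_n(n-\beta)$. Hence $\sigma(\Theta)\le s_n(n-\beta)$.

**Step 3: the lower bound.** Suppose convergence holds in $H^s$. By Lemma 9, (4) holds for some $\tau_0$. For $g\in\mathcal D_\lambda$ we have $m_{\tau_0}g\lesssim\lambda^{n/2}$. Integrating the distribution bound (4) therefore gives
$$\int_{B_L}(m_{\tau_0}g)^2\lesssim\lambda^{2s}\log\lambda .$$
The same bound holds on every translate of $B_L$.

Let $\tau\in[\tau_0/4,\tau_0/2]$ and $\lambda>4/\tau_0$. Apply (9) with $F=S_tg$, $y=x+\tau\theta$ and $w=t\theta$, where $|t|\le1/\lambda$. This gives
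$$\sup_{\theta\in\Theta}g^*(x+\tau\theta)^2\lesssim\big((m_{\tau_0}S_{-\tau}g)^2*\omega\big)(x).$$
So the left side has integral $O(\lambda^{2s}\log\lambda)$ over $B_L$.

Let $E=\{y\in B:g^*(y)\ge h\}$. Applying the last bound to $g\circ O^{-1}$, for an orthogonal matrix $O$, we obtain
$$h^2\,|OE-\tau\Theta|\lesssim\lambda^{2s}\log\lambda .\tag{11}$$

Suppose that $\alpha=n$ or $n-\dim_H\Theta<\alpha<n$, and let $\mu\in\mathcal M^\alpha$ be supported in $B$. We claim that
$$\mu(E)\lesssim\sup_{O,\tau}|OE-\tau\Theta|.\tag{12}$$
For $\alpha=n$ this is clear. Otherwise we average over similarities, as in the intersection theorems of Kahane and Mattila [Ma, Ch. 13].

Choose $b$ with $n-\alpha<b<\dim_H\Theta$, and a probability measure $\rho$ on $\Theta$ with $I_b(\rho)<\infty$. Polar coordinates and (7) give
$$\int_{\tau_0/4}^{\tau_0/2}\!\int_{O(n)}|\hat\rho(\tau O\xi)|^2\,dO\,d\tau\lesssim|\xi|^{-n}\int_{|\zeta|\le|\xi|}|\hat\rho(\zeta)|^2d\zeta\lesssim|\xi|^{-b}.$$
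Let $\pi_{O,\tau}$ be the image of $\mu|_E\times\rho$ under $(y,\theta)\mapsto Oy-\tau\theta$. Then
$$\iint\|\hat\pi_{O,\tau}\|_2^2\,dO\,d\tau\lesssim\int|\widehat{\mu|_E}(\xi)|^2|\xi|^{-b}d\xi\sim I_{n-b}(\mu|_E)\lesssim\mu(E),$$
where the last step uses $n-b<\alpha$.

Thus some $\pi_{O,\tau}$ has an $L^2$ density with squared norm $O(\mu(E))$. This measure has mass $\mu(E)$ and is supported in $OE-\tau\Theta$. Cauchy–Schwarz gives $\mu(E)^2\lesssim\mu(E)\,|OE-\tau\Theta|$, which proves (12).

By (11) and (12), $h^2\mu\{g^*\ge h\}\lesssim\lambda^{2s}\log\lambda$. Since $g^*\lesssim\lambda^{n/2}$, integration gives $A_\alpha(\lambda)\lesssim\lambda^s\log\lambda$. So $s\ge s_n(\alpha)$. By continuity of $s_n=e$, we conclude that $s\ge s_n(n-\dim_H\Theta)$. ∎

## 6. Proof of Theorem 5

Put $\gamma=\min\{1/2,1-\beta\}$. Define $T$ as in Step 2 above, now with $\Phi=|\xi|^a$ and with Lebesgue measure on $B$. Since $\lambda\ge\lambda^a$, (2) bounds the kernel of $TT^*$ by
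$$C\lambda\big(1+\lambda^a|z(x)-z(x')|\big)^{-1/2}.$$
Lemma 7(b) and Schur's test give
$$\|T\|^2\lesssim_\varepsilon\lambda\sum_{\substack{r\text{ dyadic}\\ \lambda^{-a}\le r\lesssim1}}(\lambda^ar)^{-1/2}\,r^{1-\beta-\varepsilon}\lesssim_\varepsilon\lambda^{1-a\gamma+2\varepsilon}.$$
Summing over $\lambda$ proves (1) for $q=2$ and $s>(1-a\gamma)/2$. This is the upper bound.

Now suppose that $0\notin\Theta$ and that convergence holds in $H^s$. Then (4) holds by Lemma 9. We test it on two functions.

First use (6), which is also valid for $0<a<1$, with $\kappa=\lambda^{1-a/2}$ and any $\theta_0\in\Theta$. Here $v\to0$ as $\lambda\to\infty$. So the points $-t(v+\theta_0)$ with $0<t<\min\{c_a,\tau_0\}$ fill an interval of length $\sim1$ with an endpoint at $0$. Thus (4) gives $s\ge\frac12-\frac a4$.

Next let $\hat G=\lambda^{-1}1_{[\lambda,2\lambda]}$, $\tau=\tau_0/2$ and $g=S_{-\tau}G$. We have $|S_tG(0)|\gtrsim1$ for $|t|\le\lambda^{-a}/2$. For large $\lambda$, it follows that $m_{\tau_0}g\gtrsim1$ on
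$$\{-(\tau+t)\theta:\ |t|\le\lambda^{-a}/2,\ \theta\in\Theta\}.$$
Since $\min_\Theta|\theta|>0$, this set contains $-\tau\Theta_{c\lambda^{-a}}$ for some $c>0$. So (4) gives $|\Theta_{c\lambda^{-a}}|\lesssim\lambda^{2s-1}$ for all large $\lambda$, and hence $s\ge\frac12-\frac a2(1-\beta)$.

Together, the two tests give $s\ge(1-a\gamma)/2$. ∎
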